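\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lam}{\mathsf{La}}
\DeclareMathOperator{\TSP}{TSP}
\DeclareMathOperator{\TSCP}{TSCP}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Nonlinear type of lamplighter spaces]{Nonlinear type of lamplighter spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gartland, Randrianantoanina, and Randrianarivony showed that six properties of the lamplighter space $\Lam(X)$, among them Markov type 2, finite Nagata dimension, and the absence of uniformly embedded Hamming cubes, are each equivalent to $\TSP$-efficiency of the metric space $X$. We give a short proof of the whole theorem. The main observation is that every real-valued function on $X$ defines a tree semimetric on $\Lam(X)$ by an explicit formula. The argument applies directly to arbitrary metric spaces, without ultralimits, perturbations, or reduction to finite subsets.
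\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A point of the lamplighter space $\Lam(X)$ over a metric space $X$ consists of a finite set of lit lamps in $X$ and a position of the lamplighter. The distance $\TSP$ between two such states is the length of the shortest trip that turns one into the other. These spaces are modeled on the wreath products $\Z_2\wr G$. For their biLipschitz geometry see \cite{NP11,BMSZ21}, and \cite{planar} for the recent proof that $\Z_2\wr\Z^2$ does not biLipschitz embed into $L_1$.

Gartland, Randrianantoanina, and Randrianarivony \cite{GRR} call $X$ {\it $\TSP$-efficient} when each of its finite subsets can be toured at a cost of at most a fixed multiple of its diameter. The purpose of this note is to give a simpler proof of their main theorem. The terms in the statement are defined in \S\ref{sec:prelim} and \S\ref{sec:def}.

\begin{theorem}[{\cite[Theorem~1.1]{GRR}}]\label{thm:main}
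For any metric space $X$, with $\Lam(X)$ carrying the semimetric $\TSP$, the conditions below are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $X$ is $\TSP$-efficient.
\item For each $\alpha\in(0,1)$, the space $(\Lam(X),\TSP^\alpha)$ admits a biLipschitz embedding into a product of finitely many $\R$-trees.
\item For each $\alpha\in(0,1)$, the space $(\Lam(X),\TSP^\alpha)$ admits a biLipschitz embedding into a Hilbert space.
\item The Nagata dimension of $\Lam(X)$ is finite.
\item $\Lam(X)$ is of Markov type $2$.
\item $\Lam(X)$ is of Enflo type $p$ for some $p>1$.
\item The Hamming cubes do not embed into $\Lam(X)$ with uniformly bounded distortion.
\end{enumerate}
\end{theorem}

Earlier, Brodskiy, Dydak, and Lang \cite{BDL} had obtained the counterpart of $(i)\Leftrightarrow(iv)$ for wreath products of groups, and Baudier, Motakis, Schlumprecht, and Zs\'ak \cite{BMSZ21} had found Hamming cubes in lamplighters over complete graphs.

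The only previous proof of Theorem~\ref{thm:main} that we know of is the original one. Its longest part is $(i)\Rightarrow(ii)$. That argument starts from the Stein--Taback embedding of $\Lam(\Z)$ into a product of two trees \cite{ST13} and transfers it to $\Lam(\R)$ by ultralimits. For finite $X$, it then perturbs an Assouad embedding so that every coordinate is injective, and lifts the result to a map into a power of $\Lam(\R)$. A further ultralimit removes the finiteness assumption. The implication $(vii)\Rightarrow(i)$ is obtained from a stopping time construction, and the others draw on \cite{LS,LMN,DLP,NS}.

\subsection{The key ingredients}
For states $u=(A,x)$ and $v=(B,y)$, let $S(u,v)=\{x,y\}\cup(A\sd B)$ be the set of points that the lamplighter has to visit. Our first observation is that, for {\it every} function $h\colon X\to\R$,
\[
\rho_h(u,v)=2\max_{S(u,v)}h-h(x)-h(y)
\]
is a tree semimetric, and that $\rho_h+\rho_{-h}$ is twice the oscillation of $h$ on $S(u,v)$. Applying this to the coordinates of an Assouad embedding proves $(i)\Rightarrow(ii)$ and replaces the whole chain of constructions described above. The idea of combining Assouad's theorem with the semimetric $\diam S(u,v)$ belongs to \cite{GRR}. For $X=\Z$ and $h=\pm\mathrm{id}$, our trees are essentially the familiar ones of \cite{Woess,ST13,BMSZ21}. Converting an ultrametric inequality into a tree metric by subtracting heights is the classical Farris transform; cf.\ \cite[Chapter~7]{SS}.

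The second observation concerns $(vii)\Rightarrow(i)$. As in \cite{BMSZ21,GRR}, each coordinate of a cube switches a block of lamps, and as in \cite{GRR}, the blocks are pieces of an optimal tour. The issue is to bound from below the cost of visiting a union of blocks. We get this from the obvious {\it upper} bound for the complementary blocks, since together the two tours visit everything. Pieces of equal length suffice, and the cubes come out almost isometric.

The remaining implications are known facts about general semimetric spaces. We include short proofs, in particular of the theorem of Ding, Lee, and Peres \cite{DLP} that finite Nagata dimension implies Markov type 2. We thus quote only four classical results: the four-point characterization of subsets of $\R$-trees, Assouad's theorem, Enflo's inequality in Hilbert space, and Burkholder's inequality in $L_4$. The first three are also used in \cite{GRR}.

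\subsection{Organization}
The definitions and general facts are collected in \S\ref{sec:prelim}. Everything that concerns lamplighters is in \S\ref{sec:lamp}: the cubes are built in \S\ref{sec:cubes}, the trees in \S\ref{sec:key}, and the snowflake embeddings in \S\ref{sec:emb}. Theorem~\ref{thm:main} is assembled in \S\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(Y,\rho)$ is a nonempty {\it semimetric space}: the metric axioms hold, except that distinct points may be at distance $0$. Its {\it snowflakes} are the spaces $(Y,\rho^\alpha)$ with $0<\alpha<1$. A map $f\colon(Y,\rho)\to(Y',\rho')$ is a {\it biLipschitz embedding of distortion at most $D$} if, for some $\lambda>0$,
\[
\lambda\rho(u,v)\le\rho'(f(u),f(v))\le D\lambda\rho(u,v)\qquad(u,v\in Y).
\]
Finite products carry the maximum metric. We write $a_+=\max\{a,0\}$ and $[n]=\{1,\dots,n\}$.

\subsection{$\R$-trees and Nagata dimension}
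An {\it $\R$-tree} is a geodesic metric space in which distinct points are connected by exactly one arc.

\begin{fact}[{\cite{Dress}; see also \cite[Chapter~3]{Evans}}]\label{fact:tree}
Suppose that for all $u,v,w,z\in Y$,
\begin{equation}\label{eq:4pt}
\rho(u,v)+\rho(w,z)\le\max\{\rho(u,w)+\rho(v,z),\ \rho(u,z)+\rho(v,w)\}.
\end{equation}
Then there is a distance-preserving map from $Y$ into an $\R$-tree.
\end{fact}

This is usually stated for metrics; for a semimetric, first identify points at distance $0$.

The space $Y$ has {\it finite Nagata dimension} if there are $N,\gamma<\infty$ with the following property. For every $s>0$, some cover of $Y$ consists of sets of diameter at most $\gamma s$, and no set of diameter less than $s$ meets more than $N$ of its members. The next lemma is a weak form of results of Lang and Schlichenmaier \cite{LS}.

\begin{lemma}\label{lem:nagata}
If some snowflake of $Y$ biLipschitz embeds into a product of $m$ $\R$-trees, then $Y$ has finite Nagata dimension.
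\end{lemma}

\begin{proof}
Let $(T,d)$ be an $\R$-tree with a root $o$, and let $\sigma>0$. Give $z\in T$ the label $(k,a)$, where $k=\lfloor d(o,z)/\sigma\rfloor$ and $a$ is the point of the arc $[o,z]$ at distance $(k-1)_+\sigma$ from $o$. Since $d(z,a)<2\sigma$, points with equal labels are within $4\sigma$ of each other. Points with labels $(k,a)\ne(k,a')$ are at least $2\sigma$ apart, because then $k\ge2$ and the arc between them passes through $a$ and $a'$. A set of diameter at most $\sigma$ carries at most two values of $k$, and hence at most two labels.

Rescale the $m$ trees so that the embedding $f$ satisfies $\rho(u,v)^\alpha\le d(f(u),f(v))\le D\rho(u,v)^\alpha$. Given $s>0$, take $\sigma=Ds^\alpha$ and partition $Y$ according to the labels of the $m$ coordinates of $f$. This cover works with $N=2^m$ and $\gamma=(4D)^{1/\alpha}$.
\end{proof}

The following lemma is also standard. The maps $F_r$ form a threshold embedding in the sense of \cite{DLP}, and summing over scales goes back to Assouad \cite{Assouad}; cf.\ \cite{LMN}.

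\begin{lemma}\label{lem:hilbert}
Let $Y$ have finite Nagata dimension. Then there are $C<\infty$ and maps $F_r$, $r>0$, from $Y$ into Hilbert spaces such that
\begin{align}
\|F_r(u)-F_r(v)\|&\le\min\{\rho(u,v),r\}&&\text{for all }u,v\in Y,\label{eq:upper}\\
\|F_r(u)-F_r(v)\|&\ge r/C&&\text{if }\rho(u,v)\ge Cr.\label{eq:lower}
\end{align}
Moreover, every snowflake of $Y$ biLipschitz embeds into a Hilbert space.
\end{lemma}

\begin{proof}
Take the cover $\mathcal B$ for $s=3r$ and put
\[
F_r(u)=(2N)^{-1/2}\big((r-\rho(u,B))_+\big)_{B\in\mathcal B}\in\ell_2(\mathcal B).
\]
The ball of radius $r$ about $u$ meets at most $N$ members of $\mathcal B$, so $F_r(u)$ has at most $N$ nonzero coordinates. This gives \eqref{eq:upper}. If $u\in B$ and $\rho(u,v)\ge(3\gamma+1)r$, then $\rho(v,B)\ge r$. This gives \eqref{eq:lower} with $C=\max\{3\gamma+1,\sqrt{2N}\}$.

Now fix $\alpha\in(0,1)$ and $u_0\in Y$, and let $\Phi(u)=\bigoplus_{k\in\Z}2^{k(\alpha-1)}(F_{2^k}(u)-F_{2^k}(u_0))$. Summing two geometric series, we get
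\[
\|\Phi(u)-\Phi(v)\|^2\le\sum_{k\in\Z}4^{k(\alpha-1)}\min\{\rho(u,v),2^k\}^2\le C_\alpha\,\rho(u,v)^{2\alpha},
\]
which for $v=u_0$ also shows that $\Phi$ is well defined. If $C2^k\le\rho(u,v)<C2^{k+1}$, the $k$th summand alone gives $\|\Phi(u)-\Phi(v)\|\ge2^{k\alpha}/C\ge C^{-1}(2C)^{-\alpha}\rho(u,v)^\alpha$.
\end{proof}

\subsection{Doubling metric spaces}
A metric space is {\it doubling} if, for some $M<\infty$, each ball is covered by at most $M$ balls of half the radius.

\begin{fact}[{Assouad \cite{Assouad}; see also \cite[Theorem~12.2]{Hei}}]\label{fact:assouad}
If $(X,d)$ is doubling and $0<\alpha<1$, then there are $m\in\N$, $D<\infty$, and functions $h_1,\dots,h_m\colon X\to\R$ with
\begin{equation}\label{eq:assouad}
d(a,b)^\alpha\le\max_{j}|h_j(a)-h_j(b)|\le D\,d(a,b)^\alpha\qquad(a,b\in X).
\end{equation}
\end{fact}

\subsection{Nonlinear type and Hamming cubes}
The {\it Hamming cube} $Q_n$ is the set of subsets of $[n]$ with the metric $|I\sd J|$. The space $Y$ has {\it Enflo type $p$} if there is $T<\infty$ such that, for all $n$ and all $\theta\colon Q_n\to Y$,
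\begin{equation}\label{eq:enflo}
\sum_{J\in Q_n}\rho(\theta(J),\theta([n]\setminus J))^p\le T^p\sum_{i=1}^n\sum_{J\in Q_n}\rho(\theta(J),\theta(J\sd\{i\}))^p.
\end{equation}
Enflo's inequality \cite{Enflo} says that Hilbert spaces satisfy \eqref{eq:enflo} with $p=2$ and $T=1$.

Following Ball \cite{Ball}, $Y$ has {\it Markov type $2$} if there is $T<\infty$ such that
\begin{equation}\label{eq:markov}
\E\,\rho(f(Z_0),f(Z_t))^2\le T^2\,t\,\E\,\rho(f(Z_0),f(Z_1))^2
\end{equation}
whenever $(Z_s)_{s\ge0}$ is a stationary reversible Markov chain on a finite set $\Omega$, $f\colon\Omega\to Y$, and $t\ge1$.

\begin{lemma}\label{lem:nocubes}
If $Y$ has Enflo type $p>1$ or Markov type $2$, then the cubes $Q_n$ do not embed into $Y$ with uniformly bounded distortion.
\end{lemma}

\begin{proof}
Let $Q_n$, $n\ge2$, embed with distortion $D$. In the first case, \eqref{eq:enflo} gives $n^p\le(DT)^pn$. In the second, note that after $n$ steps the simple random walk on $Q_n$ is at expected distance $\frac n2(1-(1-\frac2n)^n)\ge\frac n4$ from its start, so \eqref{eq:markov} gives $n^2/16\le(DT)^2n$. Either inequality bounds $n$.
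\end{proof}

For the next theorem we use Burkholder's inequality \cite{Burk}: martingale differences $\delta_1,\dots,\delta_t$ with values in a Hilbert space satisfy
\begin{equation}\label{eq:burk}
\E\Big\|\sum_s\delta_s\Big\|^4\le3^4\,\E\Big(\sum_s\|\delta_s\|^2\Big)^2.
\end{equation}
As in \cite{DLP}, we apply the forward--backward martingale decomposition of \cite{LZ,NPSS} at each scale. Because the image of $F_r$ has diameter at most $r$, a single fourth moment estimate can replace the good-$\lambda$ inequality used there.

\begin{theorem}[Ding, Lee, and Peres \cite{DLP}]\label{thm:markov}
If $Y$ has finite Nagata dimension, then $Y$ has Markov type $2$.
\end{theorem}

\begin{proof}
Let $(Z_s)$, $f$, $t$ be as in \eqref{eq:markov}, and let $P$ be the transition operator. Put
\[
\ell_s=\rho(f(Z_{s-1}),f(Z_s)),\qquad \xi_s=\ell_s+\E[\ell_s\mid Z_{s-1}],\qquad V_s=\Big(\sum_{i=1}^s\xi_i^2\Big)^{1/2},
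\]
and $V=V_t$. By stationarity, $\E V^2\le4t\,\E\ell_1^2$.

Fix $r>0$ and let $g=F_r\circ f$, with $F_r$ from Lemma~\ref{lem:hilbert}. By \eqref{eq:upper}, the martingale differences $\delta_s=g(Z_s)-Pg(Z_{s-1})$ satisfy $\|\delta_s\|\le\min\{\xi_s,r\}$, and $b=Pg(Z_0)-g(Z_0)$ satisfies $\|b\|\le\min\{V,r\}$. Consider
\[
W=b+\sum_{s=1}^t\delta_s=g(Z_t)-g(Z_0)+\sum_{s=1}^{t-1}(g-Pg)(Z_s),
\]
and let $W'$ be the same expression for the reversed path $Z_t,\dots,Z_0$. Then $W-W'=2(g(Z_t)-g(Z_0))$, and $W'$ has the same law as $W$ by reversibility. So \eqref{eq:lower} gives
\begin{equation}\label{eq:tail}
\Prob\big(\rho(f(Z_0),f(Z_t))\ge Cr\big)\le2\,\Prob(\|W\|\ge r/C).
\end{equation}

The stopped sum $\widetilde W=b+\sum_s\mathbf 1_{\{V_{s-1}\le r\}}\delta_s$ equals $W$ when $V\le r$. Moreover,
\[
\sum_s\mathbf 1_{\{V_{s-1}\le r\}}\|\delta_s\|^2\le\min\{V^2,2r^2\},
\]
since the last term retained is at most $r^2$, and so is the sum of the earlier ones. As $V_{s-1}$ depends only on $Z_0,\dots,Z_{s-1}$, we may apply \eqref{eq:burk}. With the bound on $b$ and $1+3\sqrt2<6$, it gives $\E\|\widetilde W\|^4\le6^4\,\E\min\{V,r\}^4$. Hence
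\[
\Prob(\|W\|\ge r/C)\le\Prob(V>r)+(C/r)^4\,\E\|\widetilde W\|^4\le C'\,\E\min\{V/r,1\}^4,
\]
where $C'=1+(6C)^4$. Insert this in \eqref{eq:tail}, multiply by $2C^2r$, and integrate. Since $V$ does not depend on $r$, and $\int_0^\infty r\min\{V/r,1\}^4\,dr=V^2$, we obtain
\[
\E\,\rho(f(Z_0),f(Z_t))^2\le4C^2C'\,\E V^2\le16C^2C'\,t\,\E\ell_1^2.\qedhere
\]
\end{proof}

\section{Lamplighter spaces, Hamming cubes, and products of trees}\label{sec:lamp}

\subsection{Definitions and $\TSP$-efficiency}\label{sec:def}
Let $(X,d)$ be a nonempty metric space. The set $\Lam(X)$ consists of the pairs $(A,x)$ with $A\subseteq X$ finite and $x\in X$. A {\it route} is a finite sequence $x_0,\dots,x_k$ in $X$, and its length is $\sum_id(x_{i-1},x_i)$. For $u=(A,x)$ and $v=(B,y)$, put
\[
S(u,v)=\{x,y\}\cup(A\sd B),\qquad \TSCP(u,v)=\diam S(u,v),
\]
and let $\TSP(u,v)$ be the least length of a route from $x$ to $y$ that contains $A\sd B$. The minimum exists because superfluous stops can be deleted. We always have $\TSCP\le\TSP$. As in \cite{GRR}, $X$ is {\it $K$-$\TSP$-efficient} if $\TSP\le K\cdot\TSCP$, and {\it $\TSP$-efficient} if this holds for some finite $K$.

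We need the following counting argument from \cite[Lemma~3.6]{GRR}.

\begin{lemma}\label{lem:doubling}
A $K$-$\TSP$-efficient space is doubling.
\end{lemma}

\begin{proof}
Let $A$ be a finite subset of the closed ball of radius $r>0$ about $x$, with mutual distances at least $r/2$. Then $(|A|-1)r/2\le\TSP((A,x),(\emptyset,x))\le2Kr$, so $|A|\le4K+1$. For a largest such $A$, the balls of radius $r/2$ centered in $A$ cover the given ball.
\end{proof}

\subsection{Hamming cubes from long tours}\label{sec:cubes}

\begin{theorem}\label{thm:cubes}
Let $n\ge1$ and $K>4n$. If $X$ is not $(K+1)$-$\TSP$-efficient, then $Q_n$ embeds into $(\Lam(X),\TSP)$ with distortion at most $\frac{K+2n}{K-4n}$.
\end{theorem}

\begin{proof}
Choose $u=(A,x)$ and $v=(B,y)$ with $\TSP(u,v)>(K+1)R$, where $R$ is the diameter of $S=S(u,v)$. For finite $E\subseteq X$, let $\tau(E)$ be the least length of a route from $x$ back to $x$ that contains $E$. Concatenating routes shows that $\tau(E\cup E')\le\tau(E)+\tau(E')$. Put $L=\tau(S)$. Since $\TSP(u,v)\le L+R$, we have $L>KR$.

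Fix a route realizing $\tau(S)$, and define the {\it time} of a point of $S$ as the length traveled up to its first visit. The points of $S$ whose times lie in an interval of length $\ell$ form a set with $\tau\le\ell+2R$: go from $x$ to the first of them, follow the route to the last, and return to $x$.

Partition $[0,L]$ into $n$ intervals of length $L/n$. For $J\subseteq[n]$, let $S_J$ be the set of points of $S$ whose times lie in the intervals indexed by $J$. By subadditivity,
\[
\tau(S_J)\le|J|(L/n+2R).
\]
The rest of $[0,L]$ is a union of at most $|J|+1$ intervals of total length $L-|J|L/n$. Hence, in the same way, $\tau(S\setminus S_J)\le L-|J|L/n+2R(|J|+1)$. For $J\ne\emptyset$ it follows that
\[
\tau(S_J)\ge L-\tau(S\setminus S_J)\ge|J|(L/n-4R).
\]
The map $\theta(J)=(S_J,x)$ satisfies $\TSP(\theta(I),\theta(J))=\tau(S_{I\sd J})$, so its distortion is at most $\frac{L+2nR}{L-4nR}\le\frac{K+2n}{K-4n}$.
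\end{proof}

\subsection{Key result: a tree for every function}\label{sec:key}

\begin{theorem}\label{thm:key}
Let $h\colon X\to\R$ be any function. For $u=(A,x)$ and $v=(B,y)$, set
\[
\rho_h(u,v)=2\max_{S(u,v)}h-h(x)-h(y).
\]
Then $\rho_h$ is a semimetric, $(\Lam(X),\rho_h)$ admits a distance-preserving map into an $\R$-tree, and
\begin{equation}\label{eq:osc}
\rho_h(u,v)+\rho_{-h}(u,v)=2\diam h(S(u,v)).
\end{equation}
\end{theorem}

\begin{proof}
Identity \eqref{eq:osc} is immediate. Also, $\rho_h$ is nonnegative, symmetric, and zero on the diagonal. By Fact~\ref{fact:tree}, it remains to check \eqref{eq:4pt}, which includes the triangle inequality as the case $w=z$.

The values of $h$ at the four lamplighter positions cancel from \eqref{eq:4pt}, so it suffices to check that inequality for $H(u,v)=\max_{S(u,v)}h$. Since $S(u,v)\subseteq S(u,w)\cup S(w,v)$, we have
\[
H(u,v)\le\max\{H(u,w),H(w,v)\}\qquad(u,v,w\in\Lam(X)).
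\]
Inequality \eqref{eq:4pt} is unchanged on swapping $u$ with $v$, or $w$ with $z$. We may therefore assume that $H(u,w)$ is the least of the four numbers on its right-hand side. Then $H(u,v)\le H(v,w)$ and $H(w,z)\le H(u,z)$. Adding these proves \eqref{eq:4pt}.
\end{proof}

\subsection{Embeddings}\label{sec:emb}

\begin{theorem}\label{thm:emb}
If $X$ is $K$-$\TSP$-efficient and $0<\alpha<1$, then $(\Lam(X),\TSP^\alpha)$ biLipschitz embeds into a finite product of $\R$-trees.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:doubling} and Fact~\ref{fact:assouad}, there are $h_1,\dots,h_m$ satisfying \eqref{eq:assouad}. Taking the maximum over $a,b\in S(u,v)$ in \eqref{eq:assouad} gives
\[
\TSCP(u,v)^\alpha\le\max_j\diam h_j(S(u,v))\le D\,\TSCP(u,v)^\alpha.
\]
By \eqref{eq:osc}, the larger of $\rho_{h_j}(u,v)$ and $\rho_{-h_j}(u,v)$ lies between $\diam h_j(S(u,v))$ and twice that number. Therefore
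\[
K^{-\alpha}\TSP^\alpha\le\max_j\max\{\rho_{h_j},\rho_{-h_j}\}\le2D\,\TSP^\alpha.
\]
So the $2m$ maps that Theorem~\ref{thm:key} provides for $\pm h_1,\dots,\pm h_m$ are the coordinates of an embedding of distortion at most $2DK^\alpha$.
\end{proof}

\subsection{The main characterization}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:emb} gives $(i)\Rightarrow(ii)$, and Lemma~\ref{lem:nagata} gives $(ii)\Rightarrow(iv)$. From $(iv)$ we obtain $(iii)$ by Lemma~\ref{lem:hilbert}, and $(v)$ by Theorem~\ref{thm:markov}. If $(iii)$ holds, then Enflo's inequality, applied to the embedding with $\alpha=3/4$, shows that $\Lam(X)$ has Enflo type $3/2$, so $(vi)$ holds. Each of $(v)$ and $(vi)$ implies $(vii)$ by Lemma~\ref{lem:nocubes}. Finally, if $(i)$ fails, then Theorem~\ref{thm:cubes} with $K=6n$ embeds every $Q_n$ with distortion at most $4$. Thus $(vii)\Rightarrow(i)$.
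\end{proof}

\begin{rem}
The proofs give two small refinements. If $X$ is not $\TSP$-efficient, letting $K\to\infty$ in Theorem~\ref{thm:cubes} shows that every Hamming cube embeds into $\Lam(X)$ with distortion arbitrarily close to $1$. If $X$ is $K$-$\TSP$-efficient and embeds into $\ell_\infty^m$ with distortion $D$, the proof of Theorem~\ref{thm:emb} applies with $\alpha=1$. It embeds $\Lam(X)$ itself into a product of $2m$ $\R$-trees with distortion at most $2KD$, compared with $12KD+\varepsilon$ in \cite[Corollary~4.1(a)]{GRR}.
\end{rem}

\end{document}
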